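\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\bone}{\mathds{1}}
\newcommand{\E}{\operatorname{\mathds{E}}}
\renewcommand{\P}{\operatorname{\mathds{P}}}

\title{Contradictory predictions and Markov's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Conditional probability, coherent opinions, Markov's inequality}
\subjclass[2020]{60E15}

\begin{document}

\begin{abstract}
Burdzy and Pal proved that, for $0<\delta<1/2$, two conditional
probabilities of one event differ by at least $1-\delta$ with probability
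at most $2\delta/(1+\delta)$, and that this bound is sharp. We obtain the
bound from one application of Markov's inequality to an explicit random
variable. The same argument gives the bound of Cichomski and
Os\k{e}kowski for any number of conditional probabilities.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that two forecasters start from a common prior, collect evidence
separately, and then announce the probability of the same event. Their
announcements need not agree, but the common prior restricts their joint
distribution. Dawid, DeGroot and Mortera \cite{DDM} studied these
restrictions in connection with the pooling of expert opinions, and
economists have taken them up under the name of feasible posterior beliefs
\cite{ABST,ABS}. This note is about one such restriction: it cannot often
happen that one forecaster is nearly sure that the event will occur while
the other is nearly sure that it will not.

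Here is the precise question. Given a probability space
$(\Omega,\calF,\P)$, an event $A\in\calF$ and $\sigma$-fields
$\calG,\calH\subset\calF$, write
\begin{align*}
X=\P(A\mid\calG),\qquad Y=\P(A\mid\calH).
\end{align*}
How large can $\P(|X-Y|\geq 1-\delta)$ be? Denote its supremum over all
these data by $\lambda(\delta)$. Burdzy \cite[Thm.~14.1]{B09} obtained the
estimate $\lambda(\delta)\leq5\delta$ for $\delta\leq1/10$, and Pitman
showed that $2\delta/(1+\delta)\leq\lambda(\delta)\leq2\delta$ (see
\cite[Thm.~18.1]{B16}). Burdzy and Pal \cite{BPal} found the exact value.

\begin{theorem}[Burdzy and Pal]\label{main}
If $0<\delta<1/2$, then
\begin{align*}
\lambda(\delta)=\frac{2\delta}{1+\delta}.
\end{align*}
\end{theorem}

The range of $\delta$ cannot be extended to $1/2$. If $\P(A)=1/2$, $\calG$
is trivial and $A\in\calH$, then $|X-Y|=1/2$ a.s., so $\lambda(\delta)=1$
for $\delta\geq1/2$, as noted in \cite{BPit}.

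The proof in \cite{BPal} passes to finite partitions and simplifies them
through a long series of transformations. Burdzy and Pitman \cite{BPit}
posed the problem of finding a simple proof. The only other proof known to
us is due to Cichomski and Os\k{e}kowski \cite{CO}. It covers any number of
forecasters, and it proceeds by discretization, symmetrization, an encoding
by forests of intervals, and dynamic programming. The proof given below
takes a few lines and works directly with arbitrary $\sigma$-fields. It uses
only the definition of conditional probability and Markov's inequality.

The idea is to place a bet of unit size against each forecaster who is
nearly sure, at that forecaster's own odds. Each bet is fair and loses at
most $\delta$. When the predictions contradict each other, the two bets
together win $|X-Y|$, whether or not $A$ occurs. Since the mean gain is
zero, such a large win must be rare.

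This idea has two close precedents. First, Pitman's proof of
$\lambda(\delta)\leq2\delta$, reproduced in \cite{BPal,BPit}, also
integrates over the events on which $X$ or $Y$ lies within $\delta$ of $0$
or $1$. It begins by enlarging $\{|X-Y|\geq1-\delta\}$ to the event that one
prediction is at most $\delta$ and the other at least $1-\delta$. We gain
the factor $1+\delta$ by keeping the size of the gap $|X-Y|$. Second, our
bets form a trading scheme in the sense of Arieli, Babichenko, Sandomirskiy
and Tamuz \cite{ABST}, who used such schemes to characterize the possible
laws of posteriors. The corresponding duality for extremal problems is
developed in \cite{ABS,K}. Our contribution is the choice of a scheme and
the observation that it gives the sharp constant. No result from these
papers is needed in the proof.

Before turning to the upper bound, we recall the example that gives the
lower bound. It goes back to Dubins and Pitman \cite{DP}, and it appears in
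this form in \cite{BPal}.

\begin{proposition}\label{lower}
If $0<\delta<1/2$, then $\lambda(\delta)\geq2\delta/(1+\delta)$.
\end{proposition}

\begin{proof}
Give the points $0,1,2$ of $\Omega=\{0,1,2\}$ the probabilities
\begin{align*}
\frac{1-\delta}{1+\delta},\qquad\frac{\delta}{1+\delta},\qquad
\frac{\delta}{1+\delta},
\end{align*}
respectively. Take $A=\{1,2\}$, $\calG=\sigma(\{1\})$ and
$\calH=\sigma(\{2\})$. Since
$\P(A\mid\{0,2\})=\P(A\mid\{0,1\})=\delta$, the values of $(X,Y)$ at $0,1,2$
are $(\delta,\delta)$, $(1,\delta)$ and $(\delta,1)$. Thus
$|X-Y|=1-\delta$ on $A$, an event of probability $2\delta/(1+\delta)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $0<\delta<1/2$, and take versions of $X$ and $Y$ with values in $[0,1]$.
Put $B=\{|X-Y|\geq1-\delta\}$. The gain from the bet against the first
forecaster is
\begin{align}\label{bet}
U=\begin{cases}
\bone_A-X & \text{if } X\leq\delta,\\
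X-\bone_A & \text{if } X\geq1-\delta,\\
0 & \text{otherwise.}
\end{cases}
\end{align}
The first two cases are disjoint because $\delta<1/2$. Define $V$ by the
same formula with $Y$ in place of $X$.

\begin{lemma}\label{bets}
The random variables $U$ and $V$ have the following properties.
\begin{enumerate}
\item[(i)] $\E U=\E V=0$.
\item[(ii)] $U\geq-\delta$ and $V\geq-\delta$.
\item[(iii)] $U+V=|X-Y|$ on $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry, it is enough to check (i) and (ii) for $U$.

(i) The events $\{X\leq\delta\}$ and $\{X\geq1-\delta\}$ belong to $\calG$,
so $\bone_A-X$ has integral zero over each of them.

(ii) In the first case of \eqref{bet}, $U\geq-X\geq-\delta$. In the second,
$U\geq X-1\geq-\delta$. In the third, $U=0$.

(iii) If $Y-X\geq1-\delta$, then $X\leq\delta$ and $Y\geq1-\delta$, so
\begin{align*}
U+V=(\bone_A-X)+(Y-\bone_A)=Y-X.
\end{align*}
The case $X-Y\geq1-\delta$ is symmetric.
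\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{bets}, the random variable $U+V+2\delta$ has mean $2\delta$,
is nonnegative, and is at least $(1-\delta)+2\delta=1+\delta$ on $B$.
Markov's inequality gives
\begin{align*}
\P(B)\leq\P(U+V+2\delta\geq1+\delta)\leq\frac{2\delta}{1+\delta}.
\end{align*}
Proposition \ref{lower} shows that this bound is attained.
\end{proof}

\begin{remark}
The argument applies equally to $N\geq2$ predictions
$X_i=\P(A\mid\calG_i)$. Define $U_i$ by \eqref{bet} with $X_i$ in place of
$X$. The sum $\sum_{i=1}^N(U_i+\delta)$ has nonnegative terms and mean
$N\delta$. Wherever $|X_i-X_j|\geq1-\delta$, the $i$th and $j$th terms alone
add up to at least $1+\delta$. Hence, for $0<\delta<1/2$,
\begin{align*}
\P\Big(\max_{i<j}|X_i-X_j|\geq1-\delta\Big)
\leq\min\Big(\frac{N\delta}{1+\delta},\,1\Big).
\end{align*}
This is the upper bound in the main theorem of \cite{CO}, where it is also
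shown to be sharp.
\end{remark}

\end{document}
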